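\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\II}{\mathit{II}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{example*}{Example}
\newtheorem*{remark*}{Remark}

\begin{document}
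\title[Rigidity of generic submanifolds]{Fubini-Griffiths-Harris rigidity of generic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A20, 53A55, 53C24, 12H05}

\begin{abstract}
We find all dimensions and codimensions in which a generic submanifold of projective space is determined by the moduli of its second fundamental forms, a question that goes back to Griffiths and Harris. We do the same for the second fundamental form regarded as a field of linear systems, and give a rigidity criterion that applies to arbitrary submanifolds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}

Fubini proved that a hypersurface of dimension at least three in projective space, with nondegenerate second fundamental form, is determined by that form together with a cubic form; see \cite{GH,JM}. In higher codimension the second fundamental form $|\II|$ is a linear system of quadrics on each tangent space, and it may suffice by itself. Griffiths and Harris \cite{GH} posed two problems of this kind. They conjectured that $|\II|$ characterizes the Segre variety $\bP^2\times\bP^2\subset\bP^8$, and they asked whether a submanifold of codimension two is determined by the moduli of its second fundamental forms.

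The first problem grew into a rigidity theory for homogeneous varieties. Landsberg proved the conjecture \cite{L}, Hwang and Yamaguchi treated the irreducible compact Hermitian symmetric spaces \cite{HY}, and Landsberg and Robles bounded the order of rigidity of $G/P\subset\bP V$ by Lie algebra cohomology \cite{LR1,LR2}. Much less is known about the second problem. Jeong \cite{Je} showed that the answer is negative for a smooth intersection of two quadrics, because its second fundamental forms fill a dense subset of the moduli space of pencils. The Cartan-Fubini theorem of Hwang and Mok \cite{HM} does not assume homogeneity, but it concerns Fano manifolds and rests on their rational curves. In Riemannian geometry, by contrast, rigidity theorems for generic submanifolds of small codimension have long been available \cite{Al,BBG}.

In this paper we answer the second question for generic submanifolds of every dimension and codimension.

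\subsection{Rigidity without a homogeneous model}

Following Wilczynski and Se-ashi \cite{Se}, we replace a submanifold by the linear differential equations that its coordinates satisfy. The fundamental forms are the symbols of these equations, and they define a graded Artinian algebra $A$. Two submanifolds with the same fundamental forms differ, to leading order, by an infinitesimal deformation $\varphi$ of $A$ of negative degree. If $A$ has no such deformation, rigidity follows at once.

This is not enough: in codimension two, and again in large codimension, such deformations exist for the general system of quadrics. We therefore use genericity in a second way. If the generic submanifold $X$ has a partner $X'$, then every infinitesimal variation of $X$ must be matched by one of $X'$. This gives an inclusion between the images of two linear differential operators (Lemma \ref{L:symbol}). On symbols the inclusion is an identity with rational coefficients. We show that the coefficients have no poles in codimension one, so that they are polynomials, and this eliminates $\varphi$.

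\subsection{Rigidity of generic submanifolds}

Throughout, $X\subset\bP^{n+a}$ is a connected complex submanifold, not necessarily closed, of dimension $n$ and codimension $a\ge1$. Set
$$
 D \ = \ \tbinom{n+1}{2}\,,\qquad r \ = \ D-a\,.
$$
A property holds for \emph{generic} $X$ if, for some $k$, there is a nonempty Zariski open set of $k$--jets of submanifolds such that the property holds whenever one $k$--jet of $X$ lies in that set.

\begin{definition}\label{D:rigid}
Let $f$ be a biholomorphism from a connected open subset of $X$ onto a submanifold $X'\subset\bP^{n+a}$.

The map $f$ \emph{preserves the moduli of $|\II|$} if, for every $p$, some linear isomorphism $T_pX\to T_{f(p)}X'$ identifies $|\II_{X,p}|$ with $|\II_{X',f(p)}|$. We call $X$ \emph{Fubini-Griffiths-Harris (FGH) rigid at order two} if the existence of such an $f$ forces $X'$ to be projectively equivalent to an open subset of $X$.

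The map $f$ \emph{preserves $|\II|$} if $df_p$ is such an isomorphism for every $p$. We say that $X$ is \emph{determined by $|\II|$} if every such $f$ is the restriction of a projective transformation.
\end{definition}

For homogeneous $X$ the first notion is that of \cite{LR2}.

\begin{theorem}\label{T:moduli}
A generic $X^n\subset\bP^{n+a}$ is FGH rigid at order two if and only if
$$
 n\ge5 \ \hbox{ and } \ 3\le a\le D-4\,,\qquad\hbox{or}\qquad n=4 \ \hbox{ and } \ a\in\{4,5\}\,.
$$
In these cases every map that preserves the moduli of $|\II|$ is the restriction of a projective transformation.
\end{theorem}

\begin{theorem}\label{T:tensor}
A generic $X^n\subset\bP^{n+a}$ is determined by $|\II|$ if and only if $2\le a\le D-2$.
\end{theorem}

\begin{remark*}
The range in Theorem \ref{T:moduli} is the set of solutions of
\begin{equation}\label{E:range}
 a(r-1) \ \ge \ n^2+n\,.
\end{equation}
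It is the range in which the moduli space of the systems of quadrics has larger dimension than the ambient projective space. In codimension two, the case raised by Griffiths and Harris, the moduli do not determine a generic $X$, but for $n\ge3$ the field of pencils does. The proofs do not produce the Zariski open sets explicitly.
\end{remark*}

\begin{example*}[Small dimensions]
The first cases are listed in Table \ref{t:small}.
\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\caption{Codimensions in which a generic $X^n$ is rigid.}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$n$ & $1,2$ & $3$ & $4$ & $5$ & $6$ & $7$\\ \hline
FGH rigid at order two & none & none & $4,5$ & $3$--$11$ & $3$--$17$ & $3$--$24$\\ \hline
determined by $|\II|$ & none & $2$--$4$ & $2$--$8$ & $2$--$13$ & $2$--$19$ & $2$--$26$\\ \hline
\end{tabular}
\label{t:small}
\end{table}
\end{example*}

\begin{example*}[Complete intersections]
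Every $k$--jet is the jet of a variety cut out by $a$ equations of any prescribed degrees $\ge k$. So, in the stated ranges, both rigidity statements hold for the general complete intersection of sufficiently large degrees. The competitor $X'$ is not assumed to be algebraic.
\end{example*}

\begin{example*}[Fermat varieties]
Smoothness cannot replace genericity. Let $(c_{\mu i})$ be an $a\times(n+a+1)$ matrix whose maximal minors are all nonzero. For $d\ge2$ let $X_d$ be the smooth complete intersection $\sum_ic_{\mu i}z_i^d=0$. In the local coordinates $w_i=z_i^d$ it is the linear space $\sum_ic_{\mu i}w_i=0$, and $|\II|$ is spanned by the forms $\sum_ic_{\mu i}\,dw_i^2/w_i$. Neither depends on $d$. So there are local maps $X_d\to X_{d'}$ that preserve $|\II|$.
\end{example*}

\subsection{A criterion at one point}

The fundamental forms of $X$ at a general point $p$ are the annihilators of the graded pieces of an ideal $I\subset S=\Sym^\bullet T_pX$; see Section \ref{S:alg}. Let $A_p=S/I$. A covector $\chi$ extends to a derivation $\iota_\chi$ of $S$, which induces an element of $\Hom_S(I,A_p)$ of degree $-1$. In the terminology of the Hilbert scheme of points \cite{Jel}, $A_p$ has \emph{trivial negative tangents} if there are no other elements of negative degree.

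\begin{theorem}\label{T:point}
Suppose that $X$ lies in no hyperplane, that its osculating spaces have constant dimension near $p$, and that $A_p$ has trivial negative tangents. Then every biholomorphism from a connected open subset of $X$ onto a submanifold of $\bP^{n+a}$ that preserves all the fundamental forms is the restriction of a projective transformation.
\end{theorem}

The hypothesis holds, for instance, for a fourfold in $\bP^7$ whose second fundamental form at one point is a general net of quadrics \cite{IE}. Further algebras with this property are given in \cite{Sh,Jel}.

\section{Fundamental forms and differential operators}

\subsection{The algebra of fundamental forms}\label{S:alg}

Let $K\supset\bC$ be a field with commuting $\bC$--linear derivations $\partial_1,\ldots,\partial_n$. Let $\cD=K[\partial_1,\ldots,\partial_n]$ be the ring of differential operators, and $\cD_k$ the operators of order $\le k$. Then $\gr\cD=S=\Sym^\bullet T$, where $T=K^n$ is spanned by the symbols $u_i$ of the $\partial_i$.

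Let $V=K^{n+a+1}$, and let $x\in V$ satisfy $\cD x=V$. Define
$$
 J=\{P\in\cD \mid Px=0\}\,,\qquad I=\gr J\,,\qquad A=S/I=\gr(\cD/J)\,.
$$
When $K$ is a field of meromorphic functions and $x$ is a lift of a parametrization of $X$, the space $\cD_kx$ is the $k$--th osculating space, and $I_k$ is the annihilator of the $k$--th fundamental form. We write
$$
 R \ = \ I_2 \ = \ |\II|^\perp\,,\qquad N \ = \ A_2 \ = \ S^2T/R\,.
$$

Choose operators $P_0=1,P_1,\ldots,P_{n+a}$ whose symbols $p_b$ give a basis of $A$. The matrix $W$ with columns $P_bx$ is invertible. Set $\omega_i=W^{-1}\partial_iW$. Its $b$--th column expresses $\partial_iP_b$ modulo $J$ in terms of $P_0,\ldots,P_{n+a}$. Thus $J$ and the matrices $\omega_i$ determine each other.

\subsection{Two submanifolds with the same fundamental forms}

Let $x'\in V$ be a second vector, with $I'=I$. Primes will denote the objects attached to $x'$, and we use the same $P_b$ for both vectors. The pair is \emph{normalized} if $\det W=\det W'$. Multiplying $x'$ by $h\in K$ multiplies $\det W'$ by $h^{n+a+1}$ and does not change $I'$. So we can normalize any pair after extracting a root.

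If $J=J'$, then $\omega_i=\omega_i'$. In that case $g=W'W^{-1}$ is constant, and $x'=gx$.

\begin{lemma}\label{L:phi}
Let $(x,x')$ be normalized, with $J\ne J'$. There exist $j\ge1$ and a nonzero $\varphi\in\Hom_S(I,A)$ of degree $-j$ with the following property. If $P\in J\cap\cD_k$ has symbol $p\in I_k$, then the class of $P$ in $\cD/J'$ has order $\le k-j$, and its symbol in $A_{k-j}$ is $\varphi(p)$. Moreover, $\varphi$ is not of the form $\iota_\chi$.
\end{lemma}

\begin{proof}
Since $I=I'$, the class of $P\in J\cap\cD_k$ in $\cD/J'$ has order $\le k-1$. Since $J\not\subset J'$, there is a largest $j$ such that this order is $\le k-j$ for all $k$ and $P$. The rule in the statement then defines a nonzero $K$--linear map $\varphi$. It is $S$--linear because $J$ and $J'$ are left ideals.

Suppose that $\varphi=\iota_\chi$. Let $\ell:A\to S$ be the section with image $\langle p_b\rangle$, and let $d$ be the endomorphism $\iota_\chi\circ\ell$ of $A$. Reduce the operators
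$$
 \partial_iP_b-\sum_c(\omega_i)^c_b\,P_c \ \in \ J
$$
modulo $J'$. This shows that $\omega_i'-\omega_i$ preserves the filtration by order, and induces on $A$ the map
$$
 p \ \mapsto \ \varphi\bigl(u_i\,\ell(p)-\ell(u_ip)\bigr) \ = \ \chi(u_i)\,p+u_i\,d(p)-d(u_ip)\,.
$$
Its trace is $(n+a+1)\chi(u_i)$. But $\tr\omega_i=\partial_i(\det W)/\det W=\tr\omega_i'$. So $\chi=0$ and $\varphi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:point}]
Where the osculating spaces have constant dimension, the part of $\Hom_S(I,A)$ of negative degree is the kernel of a holomorphic matrix. It always contains the $n$--dimensional space of the $\iota_\chi$. By semicontinuity the hypothesis holds at the general point of $X$, and hence over the field of meromorphic functions on any coordinate ball. Let $x$ parametrize a small piece of $X$, let $x'$ parametrize its image, and normalize. Lemma \ref{L:phi} gives $J=J'$, so $x'=gx$.
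\end{proof}

\section{The generic submanifold}

In Sections 3--5 we assume that $2\le a\le D-2$. In particular $n\ge3$.

\subsection{Elimination}

Let $x=(x_0,\ldots,x_{n+a})$ be a vector of differential indeterminates. Let $\bC\{x\}$ be the polynomial ring in all the derivatives $\partial^\gamma x_b$, and $F$ its field of fractions. We call $x$ the \emph{generic vector}. Its jets satisfy every constructible condition that holds for the general complex jet. In particular $A=K\oplus T\oplus N$, and $R$ is a general $r$--dimensional subspace of $S^2T$. We take $P_i=\partial_i$ for $1\le i\le n$, and monomials of order two for the remaining $P_b$.

\begin{lemma}\label{L:elim}
Let $\Sigma(x,x')$ be a finite Boolean combination of differential polynomial equations over $\bC$. Suppose that, for the generic vector $x$, it has no solution $x'$ in any differential field $K\supset F$. Then there is a nonzero $\Delta\in\bC\{x\}$ such that $\Delta(x)=0$ for every solution $(x,x')$ in a field of meromorphic functions.
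\end{lemma}

\begin{proof}
It suffices to treat a system $E_1=\cdots=E_l=0$, $G\ne0$. By the differential Nullstellensatz \cite{Ko}, a power of $G$ lies in the differential ideal of $F\{x'\}$ generated by the $E_i$. Let $\Delta$ be a common denominator of the coefficients in such an expression.
\end{proof}

The jets of submanifolds that have a lifted parametrization with $\Delta\ne0$ form a nonempty Zariski open set. So, to prove a statement about generic $X$, we may work with the generic vector. From now on $K\supset F$ is a differential field, which we may take to be algebraically closed.

\subsection{The linearization}

Let $\delta:K\to\Omega=\Omega_{K/\bC}$ be the universal derivation. The space $\Omega$ is a left $\cD$--module in such a way that $\delta$ commutes with the $\partial_i$ \cite{Jo}. The $\partial^\gamma x_b$ are algebraically independent, so $\delta x_0,\ldots,\delta x_{n+a}$ are linearly independent over $\cD$. Define $\theta_b\in\Omega$ by
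$$
 \delta x \ = \ \sum_b\theta_b\,P_bx\,.
$$
Since $W$ is invertible, the $\theta_b$ are also independent over $\cD$.

Applying $\delta$ or $\partial_i$ to the coefficients of $\rho\in R$, and reducing modulo $R$, defines
$$
 \delta R\in\Hom(R,N)\otimes\Omega\qquad\hbox{and}\qquad\partial_iR\in\Hom(R,N)\,.
$$
Let $L_\rho\in J$ be the unique operator with symbol $\rho$, and let $[\,\cdot\,]$ be the projection of $\cD$ onto $\cD/(J+\cD_1)=N$. Apply $\delta$ to $L_\rho x=0$, and reduce modulo $\cD_1x$. The Leibniz rule gives
\begin{equation}\label{E:lin}
 -\delta R=\sum_b\Lambda_b\,\theta_b\,,\qquad\hbox{where}\qquad
 \Lambda_b(\rho)=\sum_\gamma\frac1{\gamma!}\,\bigl[L_\rho^{(\gamma)}P_b\bigr]\,\partial^\gamma\,.
\end{equation}
Here $L^{(\gamma)}$ is the $\gamma$--th derivative of $L$ as a polynomial in $\partial_1,\ldots,\partial_n$. Each $\Lambda_b\in\Hom(R,N)\otimes\cD$ is a column vector of operators. We write its symbol as a polynomial in $\xi\in T^*$.

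The column $\Lambda_0$ is zero. The \emph{tangential columns} are
\begin{equation}\label{E:tan}
 \Lambda_i(\rho) \ = \ \sum_k\Bigl(\frac{\partial\rho}{\partial u_k}\,u_i\Bigr)\partial_k \ - \ \partial_iR(\rho)\,,\qquad 1\le i\le n\,.
\end{equation}
They depend only on $R$. The \emph{normal columns} $\Lambda_b$, $b>n$, have order two and symbol $\rho\mapsto\rho(\xi)\,p_b$. Together the leading symbols form the map
\begin{equation}\label{E:sigma}
 \sigma_\xi:T\oplus N\to\Hom(R,N)\,,\qquad
 \sigma_\xi(\tau,\nu)(\rho) \ = \ (\iota_\xi\rho)\,\tau+\rho(\xi)\,\nu\,.
\end{equation}
Formula \eqref{E:lin} holds equally for any $x'\in V$ with $\dim\cD_1x'=n+1$ and $\cD_2x'=V$, although the $\theta_b'$ need not be independent.

\subsection{Comparison of symbols}

\begin{lemma}\label{L:symbol}
Let $\Lambda_b$ and $\Lambda_c'$ be column vectors over $\cD$ of the same size. Suppose that $\sum\Lambda_b\theta_b=\sum\Lambda_c'\theta_c'$, where the $\theta_b$ are independent over $\cD$. Suppose also that the leading symbols of the $\Lambda_c'$ are linearly independent over $K(\xi)$. Then their span over $K(\xi)$ contains the leading symbol of every nonzero vector of the form $\Lambda_b$ or $\Lambda_c'-\Lambda_b$.
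\end{lemma}

\begin{proof}
The ring $\cD$ is an Ore domain. Let $\cQ$ be its division ring of fractions. The order and the leading symbol extend multiplicatively to $\cQ$, with symbols in $K(\xi)$.

Let $\lambda$ be a row vector over $\cQ$ that annihilates every $\Lambda_c'$. After clearing denominators on the left, we have $\sum(\lambda\Lambda_b)\theta_b=0$. So $\lambda$ annihilates every $\Lambda_b$. By linear algebra over $\cQ$, each of the vectors in the statement can therefore be written as $\sum\Lambda_c'z_c$, with $z_c\in\cQ$. The symbols of the terms with $\ord\Lambda_c'+\ord z_c$ maximal cannot cancel, because the leading symbols of the $\Lambda_c'$ are independent. Their sum is the leading symbol of the vector.
\end{proof}

We will combine the lemma with the following form of Hartogs' theorem.

\medskip
\noindent(H) \emph{Let $B$ be a matrix and $v$ a vector of polynomials on a vector space. Suppose that $B$ is injective outside a subset of codimension two, and that $v$ lies in the image of $B$ at the general point. Then $v=Bz$ for a unique polynomial vector $z$.}
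\medskip

\noindent Indeed, $z$ is rational, and it is regular wherever $B$ is injective.

\section{Proof of Theorem \ref{T:tensor}: rigidity}\label{S:tensor}

\subsection{General systems of quadrics}

We have $a+r=D\ge2n$, with equality only for $n=3$. So there are three cases:
$$
 \hbox{(I) } \ a>n\,,\qquad\hbox{(II) } \ a\le n<r\,,\qquad\hbox{(III) } \ n=a=r=3\,.
$$
Products of two vectors are taken in $N$ when the context requires it.

\begin{lemma}\label{L:gen}
A general $R$ has the following properties.
\begin{enumerate}
\item[(a)] If $a>n$, then multiplication by $w$ is an injection $T\to N$ for $w$ outside a subset of codimension two.
\item[(b)] If $r\ge n$, then $\iota_\xi:R\to T$ is onto for general $\xi$. If $r>n$, it is onto outside a subset of codimension two.
\item[(c)] For general $\xi$ there is no $\tau\ne0$ with $\tau\cdot\ker\xi\subset R$. If $a\ge3$, this holds for every $\xi$.
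\item[(d)] If $a\ge3$, then every $\beta\in\End T$ with $u\,\beta(v)=v\,\beta(u)$ in $N$, for all $u,v$, is a scalar.
\item[(e)] In case \emph{(II)}, $T\cdot R=S^3T$.
\item[(f)] The variety $Y$ of pairs $(\rho,\xi)$, with $\rho\in R$ nondegenerate and $\rho(\xi)=0$, is irreducible. The maps $\xi:Y\to T^*$ and $\iota_\xi\rho:Y\to T$ are dominant.
\end{enumerate}
\end{lemma}

\begin{proof}
To contain a given subspace of dimension $k$ is a condition of codimension at least $ka$ on $R$. So the pairs $([w],[\tau])$ with $w\tau\in R$ form a set of dimension $\le2n-2-a$, and the pairs $([\xi],[\tau])$ in (c) form a set of dimension $\le(n-1)(2-a)$. This proves (a) and (c). For fixed $\xi\ne0$, the failure of (b) is a Schubert condition of codimension $r-n+1$.

In (d), $\beta$ is self-adjoint for three general quadrics. Two of them force $\beta$ to be diagonal, and the third forces it to be scalar. For (e), Hochster and Laksov \cite{HL} proved that $T\otimes R\to S^3T$ has maximal rank when $R$ is general, and $nr\ge\binom{n+2}3$ in case (II).

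In (f), the fiber of $Y$ over $\rho$ is an irreducible quadric cone, since $n\ge3$. Its images are this cone in $T^*$ and the dual cone in $T$. These hypersurfaces move with $\rho$, since $r\ge2$.
\end{proof}

\begin{lemma}\label{L:inj}
The map $\sigma_\xi$ is injective for general $\xi$.
\end{lemma}

\begin{proof}
Suppose that $\sigma_\xi(\tau,\nu)=0$. Then $w\tau=0$ for all $w=\iota_\xi\rho$ with $\rho(\xi)=0$. If $r\ge n$, these $w$ fill $\ker\xi$ by (b), and $\tau=0$ by (c). Otherwise $a>n$. Then one of these $w$ is general by (f), and $\tau=0$ by (a). It follows that $\nu=0$.
\end{proof}

Now let $x$ be the generic vector, and let $(x,x')$ be a normalized pair with $I'=I$. Assume that $J\ne J'$, and let $j$ and $\varphi$ be given by Lemma \ref{L:phi}. We rule out each value of $j$.

\subsection{The case $j=1$}

\begin{lemma}\label{L:key}
For general $\xi$ and every $s\in S^2T$, there exist $\tau\in T$ and $\nu\in N$ such that
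\begin{equation}\label{E:key}
 \varphi(\iota_\xi\rho\cdot s) \ = \ \xi(\varphi(\rho))\,s+(\iota_\xi\rho)\,\tau+\rho(\xi)\,\nu
 \quad\hbox{in } N\,,\quad\hbox{for all }\rho\in R\,.
\end{equation}
\end{lemma}

\begin{proof}
The assertion is linear in $s$. For $s\in R$ take $\tau=\varphi(s)$ and $\nu=0$. It remains to treat $s=p_b$, with $b>n$.

The column $\Lambda_b'-\Lambda_b$ has order $\le1$. We compute its terms of order one. The operator $L_\rho-L_\rho'$ has order $\le1$ and symbol $\varphi(\rho)$. If $P\in\cD_3$ has symbol $p\in S^3T=I_3$, then $P\in J+\cD_2$, and therefore $[P]'-[P]=\varphi(p)$. So, by \eqref{E:lin}, the symbol of order one of $\Lambda_b'-\Lambda_b$ is
$$
 \rho \ \mapsto \ \varphi(\iota_\xi\rho\cdot p_b)-\xi(\varphi(\rho))\,p_b\,.
$$
Since $\delta R=\delta R'$, Lemmas \ref{L:symbol} and \ref{L:inj} show that it lies in the image of $\sigma_\xi$ for general $\xi$.
\end{proof}

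\begin{proposition}\label{P:one}
An element $\varphi\in\Hom_S(I,A)$ of degree $-1$ that satisfies \eqref{E:key} is of the form $\iota_\chi$.
\end{proposition}

\begin{proof}
We begin with case (II). For general $\xi$, equation \eqref{E:key} shows that $\iota_\xi\rho=0$ implies $\xi(\varphi(\rho))=0$. So $\xi\circ\varphi=\chi\circ\iota_\xi$ on $R$, for some $\chi\in T^*$ depending on $\xi$. By Lemma \ref{L:gen}(b) and (H), $\chi$ is polynomial in $\xi$. It is homogeneous of degree zero, hence constant. Since $\chi(\iota_\xi\rho)=\xi(\iota_\chi\rho)$, we get $\varphi=\iota_\chi$ on $R$. By Lemma \ref{L:gen}(e), $R$ generates $I$, and we are done.

In the other two cases we first show that there exist $\chi\in T^*$ and a linear map $\tau:S^2T\to T$ such that
\begin{equation}\label{E:const}
 \varphi(ws) \ = \ \chi(w)\,s+w\,\tau(s)\qquad\hbox{for all }w\in T,\ s\in S^2T\,.
\end{equation}

\emph{Case} (I). Apply \eqref{E:key} at a general point of $Y$. By Lemma \ref{L:gen}(f), for general $w$ there exist $c\in K$ and $\tau:S^2T\to T$ with $\varphi(ws)=cs+w\,\tau(s)$ for all $s$. The right-hand side determines $(c,\tau)$ whenever multiplication by $w$ is injective, because $wT\ne N$. By Lemma \ref{L:gen}(a) and (H), $c$ and $\tau$ are polynomial in $w$. They are homogeneous of degrees one and zero. This is \eqref{E:const}.

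\emph{Case} (III). For general $\xi$ the map $\iota_\xi:R\to T$ is an isomorphism. So \eqref{E:key} gives \eqref{E:const} for $w\in\ker\xi$, with $\chi\in(\ker\xi)^*$ and $\tau$ depending on $\xi$. We claim that, for every $\xi\ne0$, the right-hand side determines $(\chi,\tau)$. Suppose that it vanishes for all $w\in\ker\xi$ and all $s$. If $\chi(w_1)=1$ for some $w_1$, then $w_1\tau(s)=-s$ in $N$, so $\tau$ is onto. A nonzero $w_0\in\ker\xi$ with $\chi(w_0)=0$ then satisfies $w_0T\subset R$, contrary to Lemma \ref{L:gen}(c). So $\chi=0$, and (c) gives $\tau=0$.

By the claim, $\chi$ and $\tau$ are regular on all of $\bP T^*$. Thus $\tau$ is constant, and $\chi$ is a section of the universal quotient bundle. Every such section comes from a constant covector. This proves \eqref{E:const}.

Now set $\varphi_0=\varphi-\iota_\chi$ and $\tau_0=\tau-\iota_\chi$. Then $\varphi_0(uvw)=w\,\tau_0(uv)$ is symmetric in $u,v,w$. We have $a\ge3$ in both cases, so Lemma \ref{L:gen}(d) shows that $\tau_0(uv)$ is a multiple of $v$. It is likewise a multiple of $u$, so $\tau_0=0$. Hence $\varphi_0$ vanishes on $S^3T$. For $\rho\in R$ we get $\varphi_0(\rho)\,T\subset R$, and $\varphi_0(\rho)=0$ by (c).
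\end{proof}

Proposition \ref{P:one} contradicts the last assertion of Lemma \ref{L:phi}. So $j\ge2$.

\subsection{The case $j\ge2$}

The ideal $I$ is generated by $R$ and $S^3T$, so $j\le3$. We show that $\varphi=0$. It is enough to do this on $S^3T$, since $u\,\varphi(\rho)=\varphi(u\rho)$. We will use the identity
\begin{equation}\label{E:sym}
 u\,\varphi(vs) \ = \ v\,\varphi(us)\,,\qquad u,v\in T,\ s\in S^2T\,.
\end{equation}
If $j=3$, this is an identity in $T$ with scalar coefficients, and it gives $\varphi=0$. If $j=2$ and $a\ge3$, then \eqref{E:sym} and Lemma \ref{L:gen}(d) show that $\varphi(uvw)$ is a multiple of each of $u,v,w$. Again $\varphi=0$.

Let $j=2$ and $a=2$. We are in case (II), so it suffices to show that $\varphi(R)=0$. Diagonalize the pencil $R^\perp$ in a basis $e_1,\ldots,e_n$ of $T$. Then $R$ is spanned by the $e_ie_l$ with $i\ne l$, together with diagonal elements $\rho=\sum\rho_ie_i^2$ that have at most three nonzero coefficients. For distinct $i,l,k$ we have $\varphi(e_ie_l)\,e_k=\varphi(e_le_k)\,e_i$, so $\varphi(e_ie_l)=0$. Therefore
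$$
 \varphi(\rho)\,e_k \ = \ \varphi(\rho\,e_k) \ = \ \rho_k\,\varphi(e_k^3)\,.
$$
If $n\ge4$, some $\rho_k$ vanishes, and $\varphi(\rho)=0$.

Finally let $n=3$, and regard the $e_i$ as vector fields. The operators $L_{il}\in J$ with symbols $e_ie_l$ lie in $J'$, since $\varphi(e_ie_l)=0$. So $P=e_3L_{12}-e_2L_{13}$ lies in $J\cap J'$. It has order $\le2$, and $\varphi$ kills its symbol. The identity
$$
 e_3e_1e_2-e_2e_1e_3 \ = \ [e_3,e_1]\,e_2+e_1\,[e_3,e_2]+[e_1,e_2]\,e_3
$$
shows that the coefficient of $e_1^2$ in this symbol is the $e_1$--component of $[e_3,e_2]$. Since $\dim R=4$, we get $\varphi(R)=0$, unless all three plane fields $\langle e_i,e_l\rangle$ are integrable.

Their integrability is a Zariski closed condition on the $3$--jets with a general pencil. It fails for the graph
$$
 y_1=\tfrac12\sum t_i^2\,,\qquad y_2=\tfrac12\sum\lambda_it_i^2+t_1t_2t_3\,,
$$
with distinct $\lambda_i$. There the $e_i$ are the eigenvectors of the Hessian of $y_2$, and at the origin
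$$
 [e_3,e_2] \ = \ \Bigl(\frac1{\lambda_2-\lambda_1}-\frac1{\lambda_3-\lambda_1}\Bigr)e_1\,.
$$
So it fails for the generic vector, and $\varphi=0$.

We have shown that $J=J'$ for every normalized pair with $x$ generic and $I'=I$. Apply Lemma \ref{L:elim} to the conditions $I'=I$, $\det W'=\det W\ne0$ and $(\omega_i')\ne(\omega_i)$. It follows that, on a generic $X$, a map that preserves $|\II|$ is projective on a small open set, and hence on its whole domain. \qed

\section{Proof of Theorem \ref{T:moduli}: rigidity}\label{S:moduli}

We will show that a map that preserves the moduli of $|\II|$ also preserves $|\II|$.

\subsection{The tangent space to the orbit}

An element $\zeta\in\fgl(T)$ acts on $S^2T$ as a derivation. Let $\zeta\cdot R\in\Hom(R,N)$ be the induced map, and call its rank the \emph{defect} of $\zeta$. These maps form the tangent space
$$
 \cK_0 \ = \ \fgl(T)\cdot R \ \subset \ \Hom(R,N) \ = \ R^*\otimes N
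$$
to the orbit of $R$.

\begin{lemma}\label{L:defect}
Let $R$ be general.
\begin{enumerate}
\item[(a)] If $\min(a,r)\ge4$, then only the scalars have defect $\le1$.
\item[(b)] If $\min(a,r)=3$, then only the scalars have defect $0$, and the elements of rank one in $\bP\cK_0$ form a set of dimension $\le6-n$.
\end{enumerate}
In both cases $\cK_0$ has codimension $\mu=ar-n^2+1$.
\end{lemma}

\begin{proof}
The defect of $\zeta$ on $R$ equals that of its transpose on $R^\perp$. So we may assume that $r\le D/2$.

(a) Fix a nonscalar $\zeta$, with $k$ distinct eigenvalues and a conjugacy class of dimension $2h$. Then $h\ge n-1$ and $2h\ge(k-1)n$. In $\bP(\fgl(T)/\hbox{scalars})$, the elements with these values of $h$ and $k$ form a set of dimension at most
$$
 m \ = \ 2h+k-2\,.
$$
Let $Z$ be the set of $r$--dimensional subspaces on which $\zeta$ has defect $\le1$. We compare $m$ with the codimension of $Z$ in the Grassmannian, which has dimension $ar$.

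Let $g$ be the largest dimension of an eigenspace of $\zeta$ on $S^2T$, and put $c=D-g$. Let $T=\bigoplus T_i$ be the invariant factor decomposition, with $n_i=\dim T_i$. An eigenvector is a symmetric matrix $\rho$ with $\eta\rho+\rho\eta^t=0$, where $\eta$ is $\zeta$ minus a scalar. In $T_i\otimes T_l$ this equation has at most $\min(n_i,n_l)$ independent solutions. In $T_i\otimes T_i$ the map $\rho\mapsto\eta\rho$ takes symmetric solutions to skew ones, and its kernel has dimension $\le1$. Since $n^2-2h=\sum_{i,l}\min(n_i,n_l)$, and some $n_i\ge2$, we obtain
\begin{equation}\label{E:g}
 g \ \le \ \sum_i\lceil n_i/2\rceil+\sum_{i<l}\min(n_i,n_l) \ \le \ D-h-1\,.
\end{equation}
So $n\le h+1\le c\le D-1$.

Next we count the invariant subspaces of $S^2T$ of dimension $d$. Let $g_\alpha$ run over the dimensions of the nonzero spaces $\ker(\zeta-\lambda)^i/\ker(\zeta-\lambda)^{i-1}$ for the action on $S^2T$. Let $d_\alpha\le g_\alpha$ be the corresponding numbers for an invariant subspace $M$. There are finitely many isomorphism types of $M$ as a $K[\zeta]$--module. Those of a given type form a variety of dimension
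\begin{equation}\label{E:inv}
 \dim\Hom_\zeta(M,S^2T)-\dim\End_\zeta M \ = \ \sum d_\alpha(g_\alpha-d_\alpha) \ \le \ \frac gD\,d(D-d)\,.
\end{equation}
The inequality follows from $g_\alpha\le g$ and $\sum d_\alpha^2/g_\alpha\ge d^2/D$.

Suppose that $\zeta$ has defect one on $R$. Set $R_0=R$ and $R_{i+1}=R_i\cap\zeta^{-1}R_i$. Then $\zeta$ embeds $R_i/R_{i+1}$ in $R_{i-1}/R_i$. So the dimensions drop by one at each step, until the chain reaches an invariant subspace $M$, of dimension $d<r$. It follows that
$$
 R \ = \ M\oplus\langle v,\zeta v,\ldots,\zeta^{r-d-1}v\rangle
$$
for some $[v]\in\bP(S^2T/M)$. Hence these $R$ depend on at most $D-d-1$ parameters more than $M$ does. By \eqref{E:inv}, their codimension is at least
$$
 E_d \ = \ ar-(d+1)(D-d-1)-d+\frac cD\,d(D-d)\,.
$$
The subspaces of defect zero have codimension at least $car/D$.

Let $n\ge5$. Then $D\ge15$ and $D>n+9$. Our bounds on $h$ and $k$ give
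$$
 m\le2c+n-4\qquad\hbox{and}\qquad m\le(12c-17)/5\,.
$$
We have $car/D\ge44c/15>m$. For $d=0,1,2$, the inequalities $ar\ge4(D-4)$ and $c\le D-1$ give $E_d\ge D-13+2c>m$. For $3\le d<r$ we have $E_d\ge d(c-1-cd/D)$. This function of $d$ is concave. At $d=3$ it is at least $12c/5-3$, and at $d=D/2$ it is at least $15(c-2)/4$. Both exceed $m$. This proves (a) for $n\ge5$.

Let $n=4$, so that $D=10$ and $ar\ge24$. The equality in \eqref{E:inv} gives $\dim Z\le9+\epsilon$, where $\epsilon=\sum\lfloor(g_\alpha-1)^2/4\rfloor$. So it suffices that the dimension of each family of $\zeta$ be at most $14-\epsilon$. From \eqref{E:g} and $\sum g_\alpha=10$ we get the following bounds.
\begin{center}
\begin{tabular}{c|cccc}
$(n_i)$ & $(2,1,1)$ & $(2,2)$ & $(3,1)$ & $(4)$\\ \hline
$m\le$ & $6$ & $8$ & $11$ & $14$\\
$g\le$ & $6$ & $4$ & $4$ & $2$\\
$\epsilon\le$ & $8$ & $4$ & $4$ & $0$
\end{tabular}
\end{center}
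Only the type $(3,1)$ needs comment. Up to a scalar, its general member is conjugate to $\mathrm{diag}(0,0,\lambda_1,\lambda_2)$, and has $\epsilon=1$. The remaining members form a set of dimension $\le10$. This completes the proof of (a).

(b) Write the net $R$ as a symmetric matrix $M(y)$ of linear forms in $y=(y_1,y_2,y_3)$, and set $\Phi=\det M$. We need a fact that goes back to Dixon \cite{Di}: for general $M$ the map
$$
 s \ \mapsto \ G_s=\tr(s\,\adj M)
$$
is an isomorphism from $S^2T$ onto the ternary forms of degree $n-1$. To see this, give $M$ general diagonal entries $l_1,\ldots,l_n$ and off-diagonal entries $tl_0$. As $t\to0$ the entries of $\adj M$, suitably rescaled, tend to $\prod_{k\ne i}l_k$ and $l_0\prod_{k\ne i,i'}l_k$. Evaluation at the points $l_i=l_{i'}=0$, and then on the lines $l_i=0$, shows that these $D$ forms are independent. It follows that the differential of $M\mapsto\Phi$ is onto. So $\Phi$ is a general form of degree $n$.

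If $\zeta$ has defect $\le1$, then $\zeta M(y)+M(y)\zeta^t=M(By)+\nu(y)\,s$, for a matrix $B$, a linear form $\nu$ and some $s\in S^2T$. Multiply by $\adj M$, take traces and use Euler's identity. This gives
\begin{equation}\label{E:jac}
 \nu\,G_s=\sum\ell_i\,\Phi_i\,,\qquad\hbox{where}\quad
 \Phi_i=\frac{\partial\Phi}{\partial y_i}\quad\hbox{and}\quad\ell=\frac{2\tr\zeta}n\,y-By\,.
\end{equation}
Suppose that the defect is zero, and take $s=0$. The $\Phi_i$ form a regular sequence of degree $\ge2$, so $\ell=0$ and $B$ is scalar. After subtracting a scalar, $\zeta$ is skew for a general pencil of quadrics. Hence it is zero.

Suppose that the defect is one. Restrict \eqref{E:jac} to the line $\nu=0$. We get a relation among the $\Phi_i$ on that line, with linear coefficients. This relation determines $G_s$ modulo $\langle\Phi_1,\Phi_2,\Phi_3\rangle$, and so it determines $s$ modulo $R$. In particular it is nonzero, and it remains to count the lines and the relations.

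On the line $y_3=0$ the relation reads $\ell_1\phi_1+\ell_2\phi_2+\ell_3\psi=0$. Here $\phi$ and $\psi$ are the restrictions of $\Phi$ and $\Phi_3$, and they are arbitrary binary forms of degrees $n$ and $n-1$. If $\ell_3\ne0$ and the $\ell_i$ have no common zero, this imposes $n+1$ conditions on $\Phi$. The other triples form a subset of dimension three in $\bP^5$. Each of them imposes at least $n$ conditions, since a nonzero linear vector field kills at most one binary form of degree $n$, up to scale. The lines depend on two parameters. So for general $\Phi$ the dimension is at most $2+5-(n+1)=6-n$.
\end{proof}

\subsection{The subspace $\cK$}

Assume \eqref{E:range}. For the generic vector $x$, define
$$
 \cK \ = \ \cK_0+\langle\partial_1R,\ldots,\partial_nR\rangle \ \subset \ R^*\otimes N\,.
$$
Thus $\cK/\cK_0$ is the tangent space to the image of $X$ in the moduli space. Write $\xi^2\in R^*$ for the functional $\rho\mapsto\rho(\xi)$.

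\begin{lemma}\label{L:K}
\emph{(a)} For $\xi$ outside a subset of codimension two, $\xi^2\otimes\nu\in\cK$ implies $\nu=0$.

\emph{(b)} There is no nonzero $p\in R^*$ with $p\otimes N\subset\cK$.
\end{lemma}

\begin{proof}
The space $\cK$ depends only on the $3$--jet of the submanifold. So we may compute at the origin of a graph $y=q(t)+C(t)$, where $q$ is a general system of quadrics and $C\in S^3T^*\otimes N$ is general. Then $\cK$ is spanned by $\cK_0$ and the restrictions $C_\tau\in R^*\otimes N$ of the derivatives of $C$ in the directions $\tau\in T$. For $\tau\ne0$ the map $C\mapsto C_\tau$ is onto.

Let $\cP\subset\bP R^*$ be the set of $[p]$ such that $p\otimes\nu\in\cK_0$ for some $\nu\ne0$. By Lemma \ref{L:defect}, $\cP$ is empty if $a\ge4$. If $a=3$, then $n\ge5$, and $\dim\cP\le1$.

(a) The base locus $\{\xi^2=0\}$ of $R$ has codimension $\ge2$. If $a=3$, then $R$ has no base points in $\bP T^*$, so the map $[\xi]\mapsto[\xi^2]$ is finite, and the preimage of $\cP$ has codimension $\ge2$. If (a) fails at any other $\xi$, then $C_\tau\in\cK_0+\xi^2\otimes N$ for some $\tau\ne0$. For fixed $\xi$ and $[\tau]$ this imposes at least $\mu-a$ conditions on $C$. So, for general $C$, these $\xi$ form a set of codimension at least
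$$
 \mu-a-(n-1) \ = \ a(r-1)-n^2-n+2 \ \ge \ 2\,.
$$

(b) Suppose that $p\otimes N\subset\cK$. First let $[p]\in\cP$, so that $a=3$. By Lemma \ref{L:defect}(b), $p\otimes N\not\subset\cK_0$. Hence $C_\tau\in\cK_0+p\otimes N$ for some $\tau\ne0$. This imposes at least $\mu-3=D+n-11$ conditions on $C$, while $([p],[\tau])$ depends on at most $n$ parameters. So it does not occur for general $C$.

Now let $[p]\notin\cP$, and fix independent $\nu_1,\nu_2\in N$. There are vectors $\tau_1,\tau_2$ with
\begin{equation}\label{E:two}
 C_{\tau_i} \ \equiv \ p\otimes\nu_i\mod\cK_0\,,\qquad i=1,2\,.
\end{equation}
They span a plane $E$, because $[p]\notin\cP$. Let $H=\{w\in T\mid wE\subset R\}$ and $e=\dim H$. By Lemma \ref{L:gen}(c), $e\le n-2$. The solutions in $R\times R$ of $\tau_1\rho_1+\tau_2\rho_2=0$ are the pairs $(\tau_2w,-\tau_1w)$ with $w\in H$. Dually, the map $C\mapsto(C_{\tau_1},C_{\tau_2})$ has corank $ae$. So \eqref{E:two} imposes at least $2\mu-ae$ conditions on $C$.

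We now count the planes $E$ with a given value of $e$. If $E\not\subset H$, then $H$ depends on $e(n-e)$ parameters, and $E\cdot H\subset R$ imposes $2ae$ conditions on $R$. If $E\subset H$, there are $a$ fewer conditions, and $2(n-e)\ge4$ fewer parameters. So, for general $R$, these planes have codimension at least $e(2a-n+e)-(a-3)$. The triples $(p,\tau_1,\tau_2)$, up to a common scale, form a space of dimension $r+2n-1$. The conditions on $C$ therefore outnumber the parameters by at least
\begin{multline*}
 2\mu-ae-(r+2n-1)+e(2a-n+e)-(a-3)\\
 = \ 2ar-5D+6+e(a-n+e) \ \ge \ 2ar-5D+6-\tfrac14(n-3)^2\,.
\end{multline*}
If $n\ge5$, then $ar\ge3(D-3)$, and this is at least $D-12-\frac14(n-3)^2>0$. If $n=4$, then $ar\ge24$, and it is again positive.
\end{proof}

\subsection{From the moduli to the second fundamental form}

\begin{proposition}\label{P:moduli}
Assume \eqref{E:range}, and let $x$ be the generic vector. Suppose that $x'\in V$ satisfies $\dim\cD_1x'=n+1$ and $R'=\psi R$, for some $\psi\in\GL(T)$. Then $R'=R$.
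\end{proposition}

\begin{proof}
Note that $\cD_2x'=V$. Use $\psi$ to identify $\Hom(R',N')$ with $\Hom(R,N)$. Under this identification
$$
 \delta R'=\delta R+(\psi^{-1}\delta\psi)\cdot R\qquad\hbox{and}\qquad
 \partial_iR'=\partial_iR+(\psi^{-1}\partial_i\psi)\cdot R\,.
$$
So $\cK'=\cK$, and $\delta R'\equiv\delta R$ modulo $\cK\otimes\Omega$. By \eqref{E:tan}, the coefficients of the tangential columns lie in $\cK$. So \eqref{E:lin} gives
$$
 \sum_{b>n}\Lambda_b\,\theta_b \ \equiv \ \sum_{b>n}\Lambda_b'\,\theta_b'\mod\cK\otimes\Omega\,.
$$
The leading symbols on the left span $\xi^2\otimes N$, and those on the right span $(\psi^*\xi)^2\otimes N$. By Lemma \ref{L:K}(a), each set remains independent modulo $\cK$. Lemma \ref{L:symbol} now gives an invertible $Q\in\End N$, rational in $\xi$, such that
$$
 \xi^2\otimes\nu \ \equiv \ (\psi^*\xi)^2\otimes Q\nu\mod\cK\,.
$$
By Lemma \ref{L:K}(a) and (H), $Q$ is polynomial. It is homogeneous of degree zero, hence constant. Squares span $S^2T^*$, so
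$$
 q|_R\otimes\nu \ \equiv \ (\psi^*q)|_R\otimes Q\nu\mod\cK\qquad\hbox{for all }q\in S^2T^*,\ \nu\in N\,.
$$
Take $q\in R^\perp$. Then $(\psi^*q)|_R\otimes N\subset\cK$, and Lemma \ref{L:K}(b) shows that $q$ vanishes on $\psi R$. Thus $\psi R=R$.
\end{proof}

By Chevalley's theorem, the condition that $R$ and $R'$ lie in the same orbit of $\GL_n$ is constructible. So Lemma \ref{L:elim} applies. It shows that, on a generic $X$, a map that preserves the moduli of $|\II|$ preserves $|\II|$ on an open set. By Section \ref{S:tensor} that map is projective. \qed

\section{The remaining codimensions}

\subsection{The range in Theorem \ref{T:tensor} is sharp}

If $a\ge D$, then at the general point of a generic $X$ the system $|\II|$ consists of all quadrics. Every local biholomorphism preserves it.

If $a=D-1$, then $R$ is spanned by the symbol of a single operator $L$. By the Cauchy-Kovalevskaya theorem, the solutions of $Lh=0$ whose $2$--jet vanishes at a given general point form a space of infinite dimension. Adding $h$ to the last coordinate of $x$ does not change $R$. This gives a family of maps of infinite dimension, all preserving $|\II|$. They cannot all be projective.

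Let $a=1$ and $n\ge2$, and let $y$ be the tangent hyperplane at $x$. For generic $X$ the Gauss map $x\mapsto y$ is a local biholomorphism onto the dual hypersurface. It preserves $|\II|$, which is spanned on both sides by $\langle dy,dx\rangle$. If it were projective, say $y=gx$, then $\langle gx,x\rangle$ would vanish on $X$. A generic $X$ lies in no quadric, so $g$ would be skew. Then $\langle dy,dx\rangle=0$, a contradiction. \qed

\subsection{The range in Theorem \ref{T:moduli} is sharp}

By Rosenlicht's theorem \cite{Ro}, a dense open set of systems of quadrics has a smooth geometric quotient $\cM$ by $\GL_n$, defined over $\bQ$. For $a\ge D$ it is a point. Let $\kappa$ be the map from the general points of $X$ to $\cM$ given by $|\II|$. For the graph used in Lemma \ref{L:K}, its differential is $\tau\mapsto C_\tau$ modulo $\cK_0$, up to a constant factor. Take $C=\sum_{i=1}^n\xi_i^3\otimes\nu_i$, with general $\xi_i$ and $\nu_i$. Since the elements $\xi^2\otimes\nu$ span $R^*\otimes N$, we see that $\kappa$ has maximal rank for generic $X$.

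Suppose that \eqref{E:range} fails. If $\min(a,r)\le2$, then $\dim\cM\le\max(n-3,0)<n$. Otherwise $r=3$, or $n=4$ and $a\in\{3,6\}$. In these cases Lemma \ref{L:defect} gives $\dim\cM=ar-n^2+1<n+a$.

First let $\dim\cM<n$. Then $\kappa$ is a submersion at a general point $p$. The same is true of $\kappa'$ for every germ $X'$ with the same $3$--jet at $p$. So there is a local biholomorphism $f$ with $\kappa'\circ f=\kappa$. These germs form a family of infinite dimension, so they are not all projectively equivalent to germs of $X$.

Now let $n\le\dim\cM<n+a$. Let $x=(1,x_1,\ldots,x_{n+a})$, where the $x_b$ are differential indeterminates, and let $F_1$ be the differential field that they generate over $\bQ$. Let $F_0$ be the algebraic closure in $F_1$ of the differential field generated by the coordinates of $\kappa(x)$. Its differential transcendence degree is at most $\dim\cM$. The ring $F_1\otimes_{F_0}F_1$ is a domain. Its field of fractions is generated by two copies $x,x'$ of $x$, with $\kappa(x)=\kappa(x')$, and it has differential transcendence degree at least
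\begin{equation}\label{E:trdeg}
 2(n+a)-\dim\cM \ > \ n+a\,.
\end{equation}
Seidenberg's embedding theorem \cite{Sei} states that a finitely generated differential field over $\bQ$ is isomorphic to a field of meromorphic functions on a domain in $\bC^n$. After shrinking the domain, $x$ and $x'$ parametrize submanifolds $X$ and $X'$, the map $x(t)\mapsto x'(t)$ preserves the moduli of $|\II|$, and $\kappa$ is injective on $X$.

The functions $x_1,\ldots,x_{n+a}$ satisfy no algebraic differential equation, even over $\bC$, because adjoining constants does not change the differential transcendence degree. So $X$ has a jet in every nonempty Zariski open set. If $X'\subset gX$ for a projective transformation $g$, then $[x']=g[x]$, since $\kappa$ is injective. Then $x'$ is a rational function of $x$ with constant coefficients, contrary to \eqref{E:trdeg}. So $X$ is not FGH rigid at order two. \qed

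\end{document}
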